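# Exact Lyapunov dimension of the mid-size firm model: switching between equilibria and the boundary of global stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexeeva, Kuznetsov and Mokaev showed, under three inequalities on the parameters $(b,c,r)$, that the Lyapunov dimension of the global attractor of the mid-size firm model equals the local dimension of the zero equilibrium. We find this dimension for every $r>-1$ and all pairs $(b,c)$ with $c>1$, $0<b<2c$ outside an explicit bounded set. It equals the largest local dimension of the three equilibria. On an open set of parameters the maximum is attained at the nonzero equilibria, so the known formula fails and is replaced by one involving the root of a cubic. We locate the switch between the two formulas exactly. For the same pairs $(b,c)$ we show that global stability ends at the Andronov–Hopf bifurcation. The proofs are analytical.

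**Keywords:** Lyapunov dimension, Lyapunov exponents, Eden conjecture, global stability, mid-size firm model

## 1. Introduction

Economic fluctuations may be produced by a deterministic internal mechanism. The Lyapunov dimension of a model's attractor measures the complexity of such fluctuations and bounds the Hausdorff dimension from above [3]. Computing it numerically along single trajectories is unreliable, which makes exact formulas valuable.

Leonov [4] obtained such a formula for the Lorenz system by combining a constant metric with a Lyapunov-type function. Its range was extended in [5], and generalized Lorenz systems were treated in [6]. For Shapovalov's mid-size firm model, an absorbing set was constructed in [2] and a dimension formula was proved in [1]. These results confirm particular cases of the Eden conjecture, according to which the dimension is attained at an equilibrium or a periodic orbit. In all of them it is attained at the origin.

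We show that in the firm model the origin competes with the other two equilibria, and we determine which gives the dimension. This requires an estimate that is sharp at all three equilibria, which we obtain from a metric depending on the state. Variable metrics were used earlier in [7, 8], and bounds on time averages by auxiliary functions in [9]. Our contribution is the particular metric and the weighted estimates that make it effective. We know of no earlier exact dimension formula for a Lorenz-like system that is attained at the nonzero equilibria.

## 2. Problem statement

After rescaling, the model takes the form [1, 2]

$$\dot x=c(y-x),\qquad \dot y=rx+y-xz,\qquad \dot z=-bz+xy. \tag{1}$$

The variables describe loans, capital and labour. The economic range is $r>0$. Throughout we assume only $c>1$, $0<b<2c$ and $r>-1$. Put

$$a=c-1,\quad \gamma=c-\tfrac b2,\quad \Delta=a+b,\quad R=c(r+1),\quad q_*=bR/c .$$

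The divergence of (1) is $-\Delta$. The equilibria are $S_0=0$ and $S_\pm=(\pm\sqrt{q_*},\pm\sqrt{q_*},r+1)$.

The eigenvalues at $S_0$ are $p_0-a$, $-b$ and $-p_0$, where

$$p_0=\tfrac12\Big(c-1+\sqrt{(c+1)^2+4cr}\Big),\qquad p_0(p_0-a)=R .$$

The local Lyapunov dimension of $S_0$ is $3-\Delta/p_0$ if $p_0\ge\Delta$, and $1+(p_0-a)/\min\{b,p_0\}$ otherwise.

The eigenvalues at $S_\pm$ are the negatives of the roots of

$$\Pi(p)=p(p-a)(p-b)+q_*(p-2c).$$

This cubic increases on $[\Delta,\infty)$. Let $p_1$ be its largest real root. If $p_1<\Delta$, then $S_\pm$ are asymptotically stable by the Routh–Hurwitz criterion. If $p_1\ge\Delta$, the eigenvalues other than $-p_1$ form a complex pair with real part $(p_1-\Delta)/2$, and the local dimension is $3-\Delta/p_1$.

Theorem 1 of [1] states that the global attractor $\mathcal A$ satisfies

$$\dim_{\rm L}\mathcal A=3-\Delta/p_0 \tag{2}$$

if $2<b<2c$, $r>r_0:=(b/c+1)(b-1)$, and

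$$(b+1)\big[(b-2)(b^2+6bc-3c^2+b)+c(2c-b)\big]\le c\big(b^2+b-c(8-b)\big)r. \tag{3}$$

Here $r>r_0$ is equivalent to $p_0>\Delta$. Condition (3) fails for all large $r$ when $c(8-b)>b^2+b$. For instance, for the pair $b=5.7$, $c=18.3$ studied in [1], it holds only up to $r\approx65$. Our aim is to find $\dim_{\rm L}\mathcal A$ for all $r$.

We use the variables $x$, $v=\dot x$ and $u=cz-x^2/2$, and write $q=x^2$, $P=xv$, $\bar q=bu/\gamma$. System (1) becomes

$$\dot x=v,\qquad \dot v=-av+(R-u-q/2)x,\qquad \dot u=\gamma q-bu=\gamma(q-\bar q). \tag{4}$$

**Lemma 1.** *If $b>2$ or $b<2a$, then (4) has a compact global attractor $\mathcal A$, and $u\ge0$ on $\mathcal A$.*

The case $b>2$ is known from [2]. Both cases are proved in the Appendix.

## 3. Analytical estimation of the Lyapunov dimension by time averages

### 3.1. Reduction to the smallest exponent

Let $\varphi^t$ be the flow. As in [1, 10], $\dim_{\rm L}\mathcal A=\inf_{t>0}\sup_{w\in\mathcal A}\dim_{\rm L}(t,w)$, where $\dim_{\rm L}(t,w)$ is the Kaplan–Yorke expression in the finite-time Lyapunov exponents. This number is invariant under diffeomorphisms, and it is at least the local dimension of each equilibrium [10].

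For an ergodic invariant probability measure $\nu$ on $\mathcal A$, let ${\rm LE}_1\ge{\rm LE}_2\ge{\rm LE}_3$ be its Lyapunov exponents. We use two known results.

* **Variational principle** [11, 8]. If ${\rm LE}_1+\dots+{\rm LE}_j+s\,{\rm LE}_{j+1}<0$ for every ergodic $\nu$, where $s\in[0,1]$, then the same inequality holds uniformly on $\mathcal A$ for the finite-time exponents at all large $t$. Hence $\dim_{\rm L}\mathcal A\le j+s$.
* **Convergence criterion** [12, 13]. Suppose that a smooth system in $\mathbb R^3$ has a compact absorbing set on which areas decay at a uniform exponential rate, in some smooth metric on 2-vectors. Then every nonwandering point is an equilibrium.

**Lemma 2.** *(a) If $p\ge\Delta$ and ${\rm LE}_3(\nu)\ge-p$ for every ergodic $\nu$, then $\dim_{\rm L}\mathcal A\le3-\Delta/p$.*

*(b) If ${\rm LE}_3(\nu)>-\Delta$ for every ergodic $\nu$, then $\dim_{\rm L}\mathcal A=\dim_{\rm L}S_0$ and every trajectory tends to an equilibrium.*

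*Proof.* (a) For $1-\Delta/p<s\le1$ we have ${\rm LE}_1+{\rm LE}_2+s\,{\rm LE}_3\le-\Delta+(1-s)p<0$.

(b) Here ${\rm LE}_1+{\rm LE}_2<0$ for every $\nu$. In particular $S_\pm$ are stable and $\dim_{\rm L}S_0\in(1,2)$. A measure not concentrated at an equilibrium has a zero exponent, so for it ${\rm LE}_1=0>{\rm LE}_2$. The variational principle gives the dimension.

It also gives $t_0,\kappa>0$ such that $\|\wedge^2D\varphi^{t_0}\|<e^{-\kappa t_0}$ near $\mathcal A$. There, areas decay at rate $\kappa$ in the metric $\int_0^{t_0}e^{2\kappa t}|(\wedge^2D\varphi^t)\xi|^2dt$. By the convergence criterion, limit sets consist of equilibria. Being connected, they are single points. ∎

From now on

$$p=\max\{\Delta,p_0,p_1\},\quad B=p-b,\quad k=p-a+b,\quad A=B+k,\quad \rho_0=kB,\quad R_p=p(p-a).$$

Then

$$B\ge a,\quad A\ge a+2b,\quad \rho_0\ge2ab,\quad R\le R_p=\rho_0+b(b-a),\quad \Pi(p)\ge0. \tag{5}$$

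Angle brackets denote averages with respect to an ergodic measure $\nu$. The derivative of a smooth function along (4) has zero average. In particular, $\langle f(u)\dot u\rangle=0$ for smooth $f$, and

$$\gamma\langle f\dot u q\rangle=\langle f\dot u^2\rangle,\qquad \gamma\langle f\dot u q^2\rangle=\langle f\dot u^2(q+\bar q)\rangle,\qquad 2\gamma P=\ddot u+b\dot u. \tag{6}$$

**Lemma 3.** *Let $h>0$, $m=\frac32-h$, $\ell=2b-a+2\gamma/h$ and $D=R_p-R+u+mq$. For any smooth function $\rho$ that is positive on $\mathcal A$,*

$$-{\rm LE}_3(\nu)\le p+\frac{J}{4A},\qquad J=\Big\langle\frac{\dot\rho^2}{4\rho^2}+\frac{(\rho+\rho_0-D)^2+h(v-\ell x)^2}{\rho}\Big\rangle-4\rho_0 .$$

*Proof.* The number $-{\rm LE}_3$ is the largest exponent of the adjoint variational equation of (4). For a solution $(w_1,w_2,w_3)$ of that equation put $\psi=e^{-pt}w_2$ and $\eta=2\gamma e^{-pt}w_3$. Then

$$\ddot\psi+A\dot\psi+(R_p-R+u+\tfrac32q)\psi=x\eta,\qquad \dot\eta=-B\eta+2\gamma x\psi .$$

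Introduce $\phi_1=\sqrt\rho\,\psi$, $\phi_2=\dot\psi+k\psi$ and $\phi_3=(hx\psi-\eta)/\sqrt h$. This change and its inverse are bounded on $\mathcal A$. With $\sigma=\dot\rho/(2\rho)$,

$$\dot\phi=\begin{pmatrix}\sigma-k&\sqrt\rho&0\\ (\rho_0-D)/\sqrt\rho&-B&-\sqrt h\,x\\ \sqrt h\,(v-\ell x)/\sqrt\rho&\sqrt h\,x&-B\end{pmatrix}\phi .$$

The largest eigenvalue of the symmetric part of this matrix is $\frac12(\sigma-A+\sqrt Z)$, where

$$Z=(\sigma+B-k)^2+\frac{(\rho+\rho_0-D)^2+h(v-\ell x)^2}{\rho}.$$

Since $\langle\sigma\rangle=0$, we have $\langle Z\rangle=A^2+J$. Now apply $\sqrt Z\le A/2+Z/(2A)$ and the ergodic theorem. ∎

### 3.2. Choice of the metric

The choice $h=1$, $\rho=\rho_0$ gives the constant metric of [1]. We take instead

$$h=\min\{1,2\gamma/A\},\qquad \varepsilon=\frac{h\ell^2}{4\rho_0}-m-\frac\gamma b,$$

so that $\frac12\le m<\frac32$. Substitution gives

$$\varepsilon=\frac{(b+c+1)^2}{4\rho_0}-\frac cb\quad\text{if }h=1, \tag{7}$$

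$$\varepsilon=\frac{2\gamma}{B}-\frac{b+c}{b},\qquad \Pi(p)=B\big(R_p-R-\varepsilon q_*\big)\quad\text{if }h=\frac{2\gamma}A. \tag{8}$$

With $\varepsilon_+=\max\{\varepsilon,0\}$, put

$$\hat R=\frac{R_p}{1+b\varepsilon_+/c},\qquad \hat q=\frac{b\hat R}{c},\qquad E=R_p-\hat R=\varepsilon_+\hat q,\qquad \rho_1=\rho_0+E,\qquad d=\hat R-R .$$

By (5) and (8), we have the following property.

$$\text{If }\varepsilon\le0\text{ or }h=2\gamma/A,\text{ then }d\ge0,\text{ and }d>0\text{ when }\max\{p_0,p_1\}<\Delta. \tag{9}$$

Finally, define

$$U=\rho_1+u,\qquad \rho=U+mq,\qquad \bar\rho=U+m\bar q,\qquad V=\Big\langle\frac{v^2}U\Big\rangle,\qquad T=\Big\langle\frac{\dot u^2}{\rho\bar\rho}\Big\rangle,$$

$$G=\frac{h\ell}{\gamma}-\frac12+\frac m\gamma\Big(\frac{4\rho_0}{b}-\frac b2\Big).$$

**Lemma 4.** *For this choice,*

$$J\le\frac9{16m}V-GT+4\rho_0\Big\langle\frac{\varepsilon q-E}{\rho}\Big\rangle-d(4\rho_0-d)\Big\langle\frac1\rho\Big\rangle. \tag{10}$$

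*Proof.* We have $\rho+\rho_0-D=2\rho_0-d$, so

$$(\rho+\rho_0-D)^2-4\rho_0\rho=-d(4\rho_0-d)-4\rho_0(E+u+mq).$$

Let $\mu=m/\gamma$. Then $\rho=\bar\rho+\mu\dot u$, and $\bar\rho$ depends only on $u$. Hence $\langle\dot u/\rho\rangle=-\mu T$. Using $\dot\rho=\dot u+2mP$, $\langle\dot\rho/\rho\rangle=0$ and (6), we obtain

$$\Big\langle\frac P\rho\Big\rangle=\frac T{2\gamma},\qquad \Big\langle\frac u\rho\Big\rangle=\frac\gamma b\Big\langle\frac q\rho\Big\rangle+\frac{\mu T}b,\qquad \Big\langle\frac{\dot u\dot\rho}{\rho^2}\Big\rangle=\Big\langle\frac{\ddot u}\rho\Big\rangle=(1+b\mu)T .$$

Insert these relations and the inequality $\dot\rho^2\le4m^2P^2+2\dot u\dot\rho$ into $J$. The coefficient of $v^2$ is

$$\frac h\rho+\frac{m^2q}{\rho^2}=\frac3{2\rho}-\frac{mU}{\rho^2}\le\frac9{16mU}.$$

The other terms are those in (10). ∎

The next lemma, proved in the Appendix, bounds the unfavourable terms of (10) by $T$. It needs no bound on the size of the attractor. Put

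$$K_m(Y)=\max\Big\{0,\ \frac{64}{75m}\Big(mY+\frac5{12}\Big)^3,\ \frac1{12}\Big(Y+\frac53\Big)^3\Big\},\qquad Y_1=1+\frac{2\hat R/3+ab/500}{\rho_1}.$$

**Lemma 5.** *If $2b\le3a$ and $R\le\hat R$, then*

$$2a\gamma V\le\rho_1K_m(Y_1)\,T,\qquad 2a\gamma\Big\langle\frac{q-\hat q}\rho\Big\rangle\le\frac{\rho_1}{\hat R}\,K_m\Big(Y_1-\frac a\gamma\Big)T .$$

## 4. Main result

**Theorem 1.** *Let $c>1$, $0<b<2c$, $r>-1$, and let one of the following conditions hold:*

1. *$c\ge2$ and $c\ge1+3b/4$;*
2. *$b\ge2$ and $c\ge1+2b/3$;*
3. *$c<2$ and $(b+c+1)^2\le8c(c-1)$;*
4. *$c\le b-3/2$.*

*Then (1) has a global attractor, and $\dim_{\rm L}\mathcal A=\max\{\dim_{\rm L}S_0,\dim_{\rm L}S_\pm\}$. If $\max\{p_0,p_1\}\ge b+c-1$, then*

$$\dim_{\rm L}\mathcal A=3-\frac{b+c-1}{\max\{p_0,p_1\}} .$$

*Otherwise $\dim_{\rm L}\mathcal A=1+(p_0-a)/\min\{b,p_0\}$, and every trajectory tends to an equilibrium.*

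The conditions do not involve $r$, and they hold for all $(b,c)$ outside a bounded set. In the unbounded domain $2<b<2c$ considered in [1], they omit only the quadrilateral with vertices $(b,c)=(2,1),\ (3,\frac32),\ (\frac{15}2,6),\ (2,\frac73)$.

We first give a criterion that can be checked at any individual parameter point.

**Proposition 1.** *Let $2b\le3a$, and let $\varepsilon\le0$ or $h=2\gamma/A$. The conclusions of Theorem 1 hold if*

$$\frac9{16m}K_m(Y_1)+\frac{4\varepsilon_+\rho_0}{\hat R}K_m\Big(Y_1-\frac a\gamma\Big)\le\frac{2a\gamma G}{\rho_1}. \tag{11}$$

*Proof.* The attractor exists by Lemma 1. We have $\varepsilon q-E\le\varepsilon_+(q-\hat q)$. Thus (9), (10), (11) and Lemma 5 give

$$J\le-d(4\rho_0-d)\langle1/\rho\rangle. \tag{12}$$

By (5), $d<R_p\le5\rho_0/4$. So $J\le0$, with strict inequality if $\max\{p_0,p_1\}<\Delta$. Lemmas 3 and 2 give the upper bounds and the convergence. The local dimensions found in Section 2 give the matching lower bounds. ∎

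*Proof of Theorem 1.* Put

$$\alpha=\frac ab,\qquad \omega=\frac{2ab}{\rho_0}\in(0,1],\qquad C_m(Y)=\frac{9K_m(Y)}{16m},\qquad \Lambda=b+c+bc-b^2-c^2 .$$

The functions $K_m(Y)$ and $C_m(Y)$ are convex in $m$, and convex and increasing in $Y>0$. If $h=2\gamma/A$, then (8) reads

$$bB\varepsilon=\Lambda-(B-a)(b+c),\qquad\text{so}\qquad \varepsilon\le\frac{2\gamma}{a}-\frac{b+c}b=\frac{\Lambda}{ab}. \tag{13}$$

In Steps 1–3 we verify (11) under conditions 1–3. Each of them implies $\alpha\ge2/3$. Condition 3 implies $\alpha>1$, because $8c(c-1)<4c^2$ for $c<2$.

**Step 1. Preliminary bounds.** Since $2\gamma\ge h(a+2b)$, we have $h\ell-\gamma/2\ge h(7b/2-a/4)$. Therefore

$$\frac{2a\gamma G}{\rho_0}\ge\Gamma:=8\alpha m+\omega\Big[\Big(\frac32-m\Big)\Big(\frac72-\frac\alpha4\Big)-\frac m2\Big],$$

and $\Gamma$ increases with $\alpha$.

If $h=1$, then $\varepsilon\le0$. Indeed, by (7) it suffices that $(b+c+1)^2\le8c(c-1)$. This is assumed in condition 3. For $c\ge2$, the inequality $a+2b\le2\gamma$ gives $3b\le c+1$, and

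$$(b+c+1)^2\le\tfrac{16}9(c+1)^2=8c(c-1)-\tfrac89(7c+1)(c-2).$$

Under condition 3 we have $\varepsilon\le0$ for $h=2\gamma/A$ as well. This follows from (13) and the identity

$$8c(c-1)-(b+c+1)^2=-8\Lambda-(3b-c-1)^2 .$$

**Step 2. The case $\varepsilon\le0$.** Here $\rho_1=\rho_0$ and $\hat R=R_p\le(1+\omega/4)\rho_0$. Hence $Y_1\le(1-\omega)\frac53+1.84\,\omega$. By convexity in $Y$, it suffices to prove

$$C_m(1.84)\le\Gamma|_{\omega=1},\qquad C_m(5/3)\le\Gamma|_{\omega=0}=8\alpha m .$$

For $\omega=1$ and $\alpha\ge2/3$ we have $\Gamma\ge5+3m/2$. The first inequality follows by convexity in $m$ from $C_{1/2}(1.84)<4.6$ and $C_{3/2}(1.84)<6.9$.

Next, $C_{1/2}(5/3)=3.75$ and $C_{3/2}(5/3)<5.3$, so $C_m(5/3)\le3+1.6m$. It remains to show that $(8\alpha-1.6)m\ge3$. This is clear for $\alpha\ge1$.

For $2/3\le\alpha<1$ we have $c\ge2$, so $2\gamma\le4a-b$ and $m\ge(8-5\alpha)/(2\alpha+4)$. The required inequality then follows from $-40\alpha^2+66\alpha-24.8\ge0$. This concave function is positive at $\alpha=2/3$ and at $\alpha=1$.

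**Step 3. The case $\varepsilon>0$.** By Step 1 and (13), $h=2\gamma/A$, $c\ge2$ and $\Lambda>0$. Since $b^2-bc+c^2\ge(b+c)^2/4$, we get $b+c<4$. Thus $b<2$, condition 1 holds, and $\alpha\ge3/4$.

The identity $\Lambda=(b-1)(2-b)-(c-2)(c+1-b)$ gives $b>1$ and $\Lambda\le(b-1)(2-b)\le\frac14$. As $a\ge1$, (13) yields

$$4\varepsilon\le4(3-2\sqrt2)<0.69,\qquad B-a<\tfrac1{12},\qquad \omega>\tfrac{12}{13}\cdot\tfrac{24}{25}>\tfrac78 .$$

Also $a<\gamma<3a/2$, and $B<\gamma$ by (8). Hence $A=2B+2b-a<4\gamma$, which means $m<1$.

By (13) and $k=2b+(B-a)$, we have $\rho_0\varepsilon\le2\Lambda$. Moreover,

$$c(b-a)-2\Lambda=2(b-1)^2+(c-2)(c+1-b)\ge0 .$$

So $0<\rho_0\varepsilon\le c(b-a)$. With (5) this gives

$$\alpha<1,\qquad \hat R\ge\rho_0,\qquad \rho_0\le\rho_1\le R_p\le\tfrac76\rho_0 .$$

Now regard $E$ as a variable, decreasing from its actual value to $0$, with $\rho_1=\rho_0+E$ and $\hat R=R_p-E$. Put $N_1=\rho_1Y_1$ and $N_2=N_1-a\rho_1/\gamma$. Each nonzero branch of $\rho_1K_m(N_i/\rho_1)$ is a positive multiple of $(N_i+\beta\rho_1)^3/\rho_1^2$ with $\beta\le5/3$. It is nonincreasing in $E$ provided that $(3N_i'+\beta)\rho_1\le2N_i$. This holds because

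$$N_1'=\tfrac13,\quad N_1\ge\tfrac{11}7\rho_1,\qquad N_2'\le-\tfrac13,\quad N_2\ge\tfrac47\rho_1 .$$

We may therefore bound both expressions by their values at $E=0$. There, using $3/4\le\alpha<1$ and $2\gamma\le4a-b$,

$$\frac{N_1}{\rho_0}\le1+\frac{1+\alpha}{3\alpha}+0.001<1.78,\qquad \frac{N_2}{\rho_0}\le\frac{2\alpha-1}{4\alpha-1}+\frac{1+\alpha}{3\alpha}+0.001<1.03 .$$

Both bounds are largest at $\alpha=3/4$. Multiplying (11) by $\rho_1/\rho_0$, we see that it follows from

$$C_m(1.78)+0.69\,K_m(1.03)\le6m+\tfrac78\Big[\tfrac{53}{16}\Big(\tfrac32-m\Big)-\tfrac m2\Big],\qquad \tfrac12\le m\le1 .$$

The left side is convex in $m$ and the right side is affine. At $m=\frac12$ the left side is below $5.42$ and the right side exceeds $5.67$. At $m=1$ the corresponding numbers are $6.88$ and $7.01$. This proves (11).

**Step 4. Condition 4.** Now $b>3$ and $b/6<a\le b-5/2$, and the attractor exists by Lemma 1. We have

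$$g:=\frac\gamma a=1-\frac{b-2}{2a}<\frac12 .$$

Hence $h=2\gamma/A<1/3$, $\ 9/(16m)<1/2$ and $G>0$. By (13), $-4\varepsilon\ge6-g(8-4\alpha)>0$, so $E=0$. Put $n=(a+b)/(2a)<7/2$. By (5), $R\le R_p\le n\rho_0$, so $d<4\rho_0$. To obtain (12) from (10), it suffices to show that

$$\frac9{16m}V\le-4\varepsilon\rho_0\langle q/\rho\rangle. \tag{14}$$

Let $X=\langle q\rangle$ and $Q=\langle v^2\rangle$. The functions $H=v^2+(u-R)q+q^2/4$ and $\tilde P=P+aq/2$ satisfy

$$\dot H=-2av^2+q\dot u,\qquad \dot{\tilde P}=v^2+(R-u-q/2)q. \tag{15}$$

Averaging and using (6), we get

$$2aQ=\gamma\langle(q-\bar q)^2\rangle,\qquad Q+RX=\Big\langle q\Big(u+\frac q2\Big)\Big\rangle=\frac cb\langle\bar q^2\rangle+\frac a\gamma Q. \tag{16}$$

Thus $Q\le\theta RX$ with $\theta=\gamma/(a-\gamma)$. Put $M=(1+\theta)n=(a+b)/(b-2)$, so that $\theta n=gM$. Then $V\le Q/\rho_0\le gMX$.

Since $m\ge1/2$, we have $\langle q\rho\rangle\le\rho_0X+2m(Q+RX)\le\rho_0(1+2mM)X$. By the Cauchy–Schwarz inequality, $\rho_0\langle q/\rho\rangle\ge X/(1+2mM)$. So (14) follows from

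$$g\Big(\frac M2+\frac{9M^2}8+8-4\alpha\Big)\le6. \tag{17}$$

For fixed $b$ the left side increases with $a$. Indeed, $g$ and $M$ increase, and the derivative of $g(8-4\alpha)$ with respect to $\alpha$ is $8(1-g)/\alpha-4>0$. So we may take $a=b-5/2$. With $t=1/(b-2)\in(0,1)$,

$$M=2+\tfrac32t,\qquad 8-4\alpha=4+\tfrac{10}b\le\tfrac{21}4+\tfrac52t,\qquad \frac6g=12+\frac{6t}{1-t}\ge12+6t+6t^2 .$$

Inequality (17) now follows from $\frac54-4t+\frac{111}{32}t^2>0$, which holds because the discriminant is negative. This proves (12), and we conclude as in Proposition 1. ∎

### The switch between the two formulas

Put $p_s=3bc/(b+c)$. For $\Lambda>0$ define

$$r_H=\frac{c(b+c-3)}{c+1-b},\qquad r_s=\frac{p_s(p_s-a)}c-1 .$$

The value $r_H$ is the Andronov–Hopf value of $S_\pm$.

**Corollary 1.** *Assume one of the conditions of Theorem 1.*

*(a) If $b^2-bc+c^2\ge b+c$, then all trajectories tend to equilibria for $r<r_0$, and (2) holds for every $r\ge r_0$.*

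*(b) If $b^2-bc+c^2<b+c$, then $r_H<r_0<r_s$, and:*

* *all trajectories tend to equilibria for $r<r_H$, but not for $r>r_H$;*
* *$\dim_{\rm L}\mathcal A=3-\Delta/p_1>\dim_{\rm L}S_0$ for $r_H\le r<r_s$;*
* *formula (2) holds for $r\ge r_s$.*

*Proof.* Direct calculation gives

$$\Pi(p_0)=\frac{R(b+c)}c(p_0-p_s),\qquad p_s-\Delta=\frac\Lambda{b+c},\qquad \Pi(\Delta)=b\big[c(b+c-3)-r(c+1-b)\big].$$

The last expression is affine in $r$. It is positive at $r=-1$ and equals $-R\Lambda/c$ at $r=r_0$. These facts determine the order of $p_0$, $p_1$ and $\Delta$ in each range, and Theorem 1 applies.

For $r>r_H$ in (b), all three equilibria are hyperbolic and unstable. Their stable manifolds have measure zero, so almost no trajectory converges. ∎

Case (b) occurs on a set with nonempty interior. For example, $b=4/3$, $c=2$ gives $r_H=2/5$, $r_0=5/9$ and $r_s=17/25$. In case (b) the dimension jumps at $r_H$, from a value below $2$ to exactly $2$.

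### Examples and comparison with earlier results

Two parameter sets from the literature on the model are listed in [2, eqs. (43), (44)]. Both have $b<2$ and lie outside the results of [1, 2]. The decimals below are rounded values of explicit formulas.

**Shapovalov's parameters** are $b=10/21$, $c=41/21$, $r=10/41$. They satisfy condition 3, and

$$\dim_{\rm L}\mathcal A=3-\frac{30}{10+\sqrt{1171}}\approx2.3216 .$$

**The parameters of Gurina and Dorofeev** have the same $c$ and $r$, with $b=667/600$. Here $p_0\approx2.1057$ and $2.116<p_1<2.117$. We use Proposition 1 with

$$h=2\gamma/A\approx0.852,\quad \rho_0\approx2.285,\quad \rho_1\approx2.319,\quad \hat R=R,\quad \varepsilon\approx0.025,\quad Y_1\approx1.70 .$$

The left side of (11) is below $4.3$ and the right side exceeds $6.5$. Hence

$$\dim_{\rm L}\mathcal A=3-\Delta/p_1\approx2.0246>2.0198\approx\dim_{\rm L}S_0 .$$

So the new formula is the correct one at parameters already used for this model.

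**Remark 1.** Lemma 3 also contains the theorem of [1], which remains available in the omitted quadrilateral. Take $p=p_0$, $h=1$ and $\rho=\rho_0$; the proof of Lemma 3 does not use $p\ge p_1$. For $b>2$, (16) gives

$$b\rho_0J=(1+b)Q+\big[cR-4c\rho_0+b(b+c+1)^2\big]X .$$

After inserting $Q\le\theta RX$, the condition that the resulting coefficient of $X$ be nonpositive is exactly (3).

**Remark 2.** Condition (3) cannot simply be deleted from the theorem of [1]. For $b=2.1$, $c=1.5$ we have $r_H=2.25$, $r_0=2.64$ and $r_s=2.71875$. For $r_0<r<r_s$ the local dimension of $S_\pm$ exceeds the value (2).

The same pair shows that the global stability domain stated in [2, Theorem 2] and quoted in [1] is too large. It contains $r=2.5$, where all equilibria are hyperbolic and unstable. Our proofs do not use that statement.

## Conclusion

For all admissible $(b,c)$ outside a bounded set and for every $r>-1$, the Lyapunov dimension of the global attractor is attained at an equilibrium. Which equilibrium it is depends on the ellipse $b^2-bc+c^2=b+c$ and on the value $r_s$. In the covered part of the ellipse, linear stability of the nonzero equilibria already guarantees that every trajectory settles to an equilibrium.

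The classification is not complete in the remaining bounded set of pairs $(b,c)$. There we have only Proposition 1 and the result of [1], where their hypotheses hold.

## Appendix

### Proof of Lemma 1

The quadratic terms of (1) preserve $x^2+y^2+z^2$, so solutions exist for all positive times. Since $\dot u\ge-bu$, every solution enters and stays in the region $w:=u+1\ge1/2$. Put $R_1=R+1$ and

$$F=v^2+q^2/4+jP+(ja/2-R_1)q .$$

Then

$$\dot F=-(2a-j)v^2-2wP-jq(w+q/2-R_1),\qquad \dot w=\gamma q-bw+b .$$

Below, $\kappa$ and $C$ denote positive constants that may change from line to line.

If $b>2$, then $a>\gamma$. Take $j=a+\gamma$ and $L=F+wq$. Then

$$\dot L=-(a-\gamma)(v^2+q^2/2)-(j+b)wq+(jR_1+b)q\le-\kappa L+C .$$

So $x$ and $v$ are ultimately bounded by a common constant, and hence so is $u$.

If $b<2a$, fix $0<j<2a-b$. Given $\delta>0$, add a constant to $F$ so that

$$(1-\delta)(v^2+q^2/4)\le F\le(1+\delta)(v^2+q^2/4)+C .$$

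Put $L=F/w+q+b^2w/(4\gamma^2)$ and $s=q/w$. Then

$$\dot L\le-\big(2a-j-(1+\delta)b\big)\frac{v^2}w-w\Big[\frac{(\gamma s-b)^2(\gamma s+b)}{4\gamma^2}+js\Big(1+\frac s2\Big)-\frac{\delta(bs^2+\gamma s^3)}4\Big]+jR_1s+C .$$

For small $\delta$, the first term is a negative multiple of $v^2/w$, and the bracket is at least $\kappa(1+s^3)$. Since $L\le C\big(v^2/w+w(1+s^3)\big)$, we get $\dot L\le-\kappa L+C$. The sublevel sets of $L$ in $\{w\ge1/2\}$ are compact.

In both cases the system is dissipative and has a global attractor. On it, $u(t)=\gamma\int_0^\infty e^{-bs}q(t-s)\,ds\ge0$. ∎

### Proof of Lemma 5

Put $W=\rho_1+u/2$ and $\zeta=\dot W/W$, so that $\zeta\ge-b$.

**An averaged inequality.** Average the derivatives of $H/W$ and $\dot uP/W^2$. By (6) and (15),

$$\gamma\Big\langle\frac{v^2(2aW+\dot u/2)}{W^2}\Big\rangle=\Big\langle\frac{\dot u^2}{W^2}\Big(\rho_1+\frac R2-\frac{q+\bar q}8\Big)\Big\rangle,$$

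$$\gamma\Big\langle\frac{v^2(3\dot u+2bu)}{W^2}\Big\rangle=\Big\langle\frac{\dot u^2}{W^2}\Big(u-R+\frac{q+\bar q}2+\frac{(b+\zeta)(a+b+2\zeta)}2\Big)\Big\rangle .$$

The second identity also uses $\langle\dot u\ddot u/W^2\rangle=\langle\zeta\dot u^2/W^2\rangle$ and $\langle\zeta\dot u\ddot u/W^2\rangle=\langle\zeta^2\dot u^2/W^2\rangle$. Both follow by integration by parts.

Subtract one sixth of the second identity from the first. Since $2b\le3a$, the coefficient on the left satisfies

$$2aW-bu/3\ge2a(\rho_1+u/4)\ge2aW^2/U .$$

On the right, $(b+\zeta)(a+b+2\zeta)\ge-(b-a)_+^2/8\ge-ab/48$. Together with $R\le\hat R$, this gives

$$2a\gamma V\le\Big\langle\frac{\dot u^2}{W^2}\Big(\rho_1Y_1-\frac u6-\frac{5(q+\bar q)}{24}\Big)\Big\rangle. \tag{18}$$

**A pointwise inequality.** We claim that for every real $Y$,

$$\rho_1Y-\frac u6-\frac{5(q+\bar q)}{24}\le\rho_1K_m(Y)\frac{W^2}{\rho\bar\rho}. \tag{19}$$

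Put $\xi=(\rho+\bar\rho)/(2W)\ge1$ and $\tau=5/(12m)$. Then $\rho\bar\rho\le\xi^2W^2$, and the subtracted terms in (19) equal $\Psi=u/6+\tau(\xi W-U)$. For fixed $\xi$, the function $\Psi$ is affine in $u$, and $u$ is restricted by $u\ge0$ and $\xi W\ge U$.

At $u=0$ we have $\Psi=\tau\rho_1(\xi-1)$, which is the minimum if $\xi\ge2$. If $\xi<2$, the other endpoint is $u=2\rho_1(\xi-1)/(2-\xi)$, where

$$\Psi=\frac{\rho_1(\xi-1)}{3(2-\xi)}\ge\frac{\rho_1(4\xi-5)}3 .$$

Thus $\Psi\ge\rho_1\min\{\tau(\xi-1),(4\xi-5)/3\}$. Now use $\max_{\xi\ge0}\xi^2(s-t\xi)=4s_+^3/(27t^2)$ with $(s,t)=(Y+\tau,\tau)$ and $(s,t)=(Y+\frac53,\frac43)$. This proves (19). Inequalities (18) and (19) give the first assertion of the lemma.

**The second assertion.** For fixed $u$, the function $(q-\hat q)/\rho$ is concave in $q$. Bound it by its tangent at $q=\bar q$, whose linear term has zero average. The function $U/(\bar q\bar\rho)$ decreases in $u$, and $\hat q\ge q_*$. Therefore

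$$\Big\langle\frac{q-\hat q}\rho\Big\rangle\le\Big\langle\frac{\bar q-\hat q}{\bar\rho}\Big\rangle\le\frac{\vartheta}{\hat q}\Big\langle\frac{\bar q(\bar q-q_*)}U\Big\rangle, \tag{20}$$

where $\vartheta\in(0,1]$ is the value of $U/\bar\rho$ at $\bar q=\hat q$.

Averaging the derivative of $\tilde P/U$ and using (6) and (15), we obtain

$$\frac cb\Big\langle\frac{\bar q(\bar q-q_*)}U\Big\rangle=V-\frac1{2\gamma^2}\Big\langle\frac{\dot u^2}U\Big\rangle-\frac1{2\gamma}\Big\langle\frac{\dot u^2}{U^2}\Big(a+b+\frac{\dot u}U\Big)\Big\rangle .$$

The last average is nonnegative because $\dot u/U\ge-b$. Also $1/U\ge\rho_1/W^2$. By (18), and by (19) with $Y=Y_1-a/\gamma$, the right side is at most $\rho_1K_m(Y_1-a/\gamma)T/(2a\gamma)$. Substituting this into (20) and using $c\hat q/b=\hat R$ completes the proof. ∎
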